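# Parton-medium interaction from RHIC to LHC: bounds for an arbitrary medium evolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conclusions about parton energy loss in heavy-ion collisions are usually drawn from a few chosen models of the medium. We derive bounds which hold for every boost-invariant evolution obeying causality and the second law. Hard partons sweep out null surfaces, so suitably weighted line integrals of the density are entropy fluxes and are limited by the measured $dS/dy$. We also write the exponent of the radiative (BDMPS-Z) quenching factor as an integral with positive weight, and prove that successive orders in opacity bracket it. Together these results give an explicit lower bound on $R_{AA}$, both averaged over angle and separately in and out of plane. It is valid at any opacity and event by event, and its coefficient is optimal. With representative inputs, a radiative explanation of LHC data requires $\alpha_s\hat q/s$ to reach about 0.04 for gluons, however the medium evolves.

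## 1. Introduction

The nuclear suppression factor $R_{AA}$ of high $P_T$ hadrons depends both on how a parton interacts with hot QCD matter [1,2] and on where that matter is when the parton passes. Renk [3] separated the two by combining four hydrodynamical backgrounds with several interaction models. He argued that pathlength dependence and the kinematic range of the LHC remove much of the ambiguity, and found that initial state fluctuations have a modest net effect.

Later work has sharpened this program. The transport coefficient $\hat q$ has been extracted by model comparison [4] and by Bayesian inference [5], and pathlength exponents have been fitted across collision systems [6,7]. Each of these determinations is conditional on a hydrodynamical model or a parametrized expansion. The proportionality of energy loss to multiplicity is known for purely longitudinal expansion [8]. Transverse flow was found numerically to reduce the loss slightly [9], and the covariant flow factor was found to cancel much of the effect of transverse expansion on the anisotropy [10]. A limit on the anisotropy from absorption in a fixed geometry was discussed in [11]. We know of no bound which covers all evolutions.

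In this work, we replace the scan over backgrounds by an optimization over all of them. For radiative energy loss the result is

$$
R_{AA}(P_T)\;\ge\;\exp\left[-\frac{\alpha_s}{4\pi}\,\kappa\,S\,G\;\frac{\overline{C_R\,n\,z}}{P_T}\right].\tag{1}
$$

Here $\kappa$ is the largest ratio of the gluon $\hat q$ to the entropy density, and $S$ is the final entropy per unit rapidity. The inverse length $G$ is fixed by the distribution of hard vertices. The average of colour charge $C_R$, spectral index $n$ and fragmentation fraction $z$ is a property of p-p collisions. No initial entropy profile, equation of state, viscosity, flow field or freeze-out condition enters.

## 2. Modelling outline

We work at midrapidity in a boost-invariant medium with entropy current $s^\mu$, and write $\Sigma=\tau s^0$ and $\mathbf J=\tau\mathbf s_\perp$. These are continuously differentiable for $\tau>0$ and have bounded transverse support at finite times. The only further assumptions on the evolution are

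$$
|\mathbf J|\le\Sigma,\qquad \partial_\tau\Sigma+\nabla\cdot\mathbf J\ge0,\qquad \int d^2y\,\Sigma(\tau,\mathbf y)\le S .\tag{2}
$$

They express causality, the second law and the definition of $S$. Local equilibrium is not required.

Partons are produced at $\tau=0$ with a bounded probability density $g(\mathbf x)$. They move at the speed of light along $\mathbf e=(\cos\phi,\sin\phi)$. Scattering rates in a moving fluid carry a factor $\gamma(1-\mathbf v\cdot\mathbf e)$ [9,12], so the entropy density seen by a parton is

$$
\rho(\tau;\mathbf x,\phi)=\frac1\tau\,(\Sigma-\mathbf e\cdot\mathbf J)(\tau,\mathbf x+\tau\mathbf e)\;\ge0 .\tag{3}
$$

We write $\langle\dots\rangle$ for the average over $\mathbf x$ and $\phi$. The average over $\mathbf x$ and the two directions $\phi$ and $\phi+\pi$ is $\langle\dots\rangle_\phi$.

The interaction is described by leading parton energy loss, with a probability distribution $P(\Delta E)$ on each path which does not depend on the parton energy. The model classes with $L$, $L^2$ and $L^3$ dependence in a constant medium are represented by a mean loss rate

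$$
-\,dE/d\tau\le K\,\tau^a\rho ,\qquad a=0,1,2 .\tag{4}
$$

Since this is an inequality, the interaction may start late, end at freeze-out or vary with temperature. For instance, the $\tau^2T^4$ rate of the AdS-inspired model [13] is included with $K$ proportional to the maximum of $T^4/s$.

Let $\sigma_f(E)$ be the vacuum spectrum of parton flavour $f$. Then $R_{AA}$ is the average of $\sigma_f(E+\Delta E)/\sigma_f(E)$ at $E=P_T/z$ over $\Delta E$, over paths, and over $f$ and $z$. The last average is denoted by a bar. Its weight is $D^{f\to h}(z)\,\sigma_f(P_T/z)/z$, with $D^{f\to h}$ the vacuum fragmentation function. For a power law, the ratio of spectra is $(1+\Delta E/E)^{-n}\ge e^{-\nu\Delta E}$ with $\nu=nz/P_T$. Jensen's inequality then gives

$$
R_{AA}\ge \overline{\langle e^{-\Phi(\nu)}\rangle}\ge \exp\left[-\overline{\langle\Phi(\nu)\rangle}\right],\qquad e^{-\Phi(\nu)}\equiv\int d\Delta E\,P(\Delta E)\,e^{-\nu\Delta E}.\tag{5}
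$$

If a realistic spectrum obeys the exponential estimate only up to $\Delta E_{\max}$, one subtracts $\overline{e^{-\nu\Delta E_{\max}}}$ from the bound. Jensen's inequality also shows that $\Phi(\nu)$ is at most $\nu$ times the mean loss. For the models (4), it therefore remains to bound $\langle\int d\tau\,\tau^a\rho\rangle$.

## 3. Pathlength dependence

At time $\tau$, the partons from a vertex $\mathbf x$ lie on the boundary of the disc $B(\mathbf x,\tau)$ of radius $\tau$. By (2) and the divergence theorem, the entropy inside this disc obeys

$$
\frac{d}{d\tau}\int_{B(\mathbf x,\tau)}\Sigma
=\int_{B}\partial_\tau\Sigma+\oint_{\partial B}\Sigma
\;\ge\;\oint_{\partial B}(\Sigma-\mathbf e\cdot\mathbf J)
=\tau^2\int_0^{2\pi}d\phi\,\rho .\tag{6}
$$

The flow factor of the scattering rate is thus exactly the factor which appears in the entropy flux through the light cone. Integration gives

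$$
\int_0^{2\pi}d\phi\int_0^\tau dt\,t^2\rho\;\le\;\int_{B(\mathbf x,\tau)}d^2y\,\Sigma(\tau,\mathbf y),\tag{7}
$$

with equality if the flow is isentropic and $\Sigma$ is bounded as $\tau\to0$. If in addition the flow speed is bounded away from 1, the disc eventually contains all the entropy. We obtain the sum rule

$$
\int_0^{2\pi}d\phi\int_0^\infty d\tau\,\tau^2\rho(\tau;\mathbf x,\phi)=S\qquad\text{for every }\mathbf x.\tag{8}
$$

The angle-averaged $L^3$ line integral is therefore independent of the size, shape and flow of the medium and of the position of the vertex. At fixed $S$, entropy production and freeze-out can only lower it.

For other weights, we average (7) over vertices and exchange the $\mathbf x$ and $\mathbf y$ integrals:

$$
\Big\langle\int_0^\tau dt\,t^2\rho\Big\rangle\le\frac1{2\pi}\int d^2y\,\Sigma(\tau,\mathbf y)\int_{B(\mathbf y,\tau)}g\;\le\;\frac{S}{2\pi}\,Q(\tau),\qquad Q(\tau)\equiv\sup_{\mathbf y}\int_{B(\mathbf y,\tau)}g .\tag{9}
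$$

The function $Q(\tau)$ is the largest fraction of vertices in a disc of radius $\tau$, and makes no reference to the medium. Any non-increasing $W(\tau)\ge0$ is a positive superposition of indicator functions of intervals $(0,\tau)$. Hence

$$
\Big\langle\int_0^\infty d\tau\,W(\tau)\,\tau^2\rho\Big\rangle\le\frac S{2\pi}\int W\,dQ .\tag{10}
$$

Define $R_0$ by $\pi R_0^2=1/\sup g$, so that $Q\le\min(\tau^2/R_0^2,1)$. The choices $W=1/\max(\tau,\tau_0)^2$ with $\tau_0<R_0$, $W=1/\tau$ and $W=1$ give

$$
\Big\langle\int_{\tau_0}^\infty\! d\tau\,\rho\Big\rangle\le\frac{S}{2\pi R_0^2}\Big(1+2\ln\frac{R_0}{\tau_0}\Big),\qquad
\Big\langle\int d\tau\,\tau\rho\Big\rangle\le\frac{SG}{2\pi},\qquad
\Big\langle\int d\tau\,\tau^2\rho\Big\rangle\le\frac S{2\pi},\tag{11}
$$

where

$$
G\equiv\int\frac{dQ}{\tau}=\int_0^\infty d\tau\,\frac{Q(\tau)}{\tau^2}\le\frac2{R_0}.\tag{12}
$$

With (4) and (5), these inequalities bound $R_{AA}$ from below for all three model classes.

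For the $L^2$ weight, in-plane and out-of-plane emission can also be bounded separately. Let $\xi$ and $b$ be coordinates along and across $\mathbf e$. Partons emitted in the directions $\pm\mathbf e$ from a line of fixed $\xi$ form the edges of a strip of half-width $\tau$. Repeating (6) for this strip gives

$$
\frac d{d\tau}\int_{\rm strip}\Sigma\;\ge\;\tau\int db\,\big[\rho(\tau;\xi,b,\phi)+\rho(\tau;\xi,b,\phi+\pi)\big].
$$

The time integral of the right side is therefore at most $S$ for every $\xi$. Since $\rho\ge0$, we may replace $g$ by its maximum on each line, and find

$$
\Big\langle\int d\tau\,\tau\rho\Big\rangle_\phi\le\frac{SG_\phi}{2\pi},\qquad G_\phi\equiv\pi\int d\xi\,\sup_b g(\xi,b).\tag{13}
$$

For a Gaussian $g$ with in-plane and out-of-plane widths $w_x$ and $w_y$, one has $G_{\rm in}=\sqrt{\pi/2}/w_y$ and $G_{\rm out}=\sqrt{\pi/2}/w_x$.

The bounds (10) and (13) are optimal within the class (2). Suppose that $g$ is continuous, has convex level sets and is mirror symmetric about both axes, as for Gaussian and hard-sphere overlap profiles. By Anderson's theorem [14], the integral of such a function over a disc is largest when the disc is centred at the origin. Now take $\mathbf J=0$ and a time-independent $\Sigma$, so that the first step of (9) is an equality. As $\Sigma\to S\delta^2(\mathbf y)$, the second step becomes an equality for every $\tau$, and Fatou's lemma shows that (10) is saturated. In the same limit, the left side of (13) tends to $\frac S2\int d\xi\,g(\xi,0)$. This equals the right side when $\mathbf e$ lies along either axis.

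Ordinary media are not far from this extreme. For central collisions of hard spheres of radius $R_A$, we have $g\propto1-x^2/R_A^2$ and $G=8/(3R_A)$. A participant profile $\Sigma\propto(1-y^2/R_A^2)^{1/2}$ without transverse flow gives

$$
\int d\phi\int d\tau\,\tau\rho=\int d^2y\,\frac{\Sigma(\mathbf y)}{|\mathbf x-\mathbf y|}=\frac{3\pi S}{4R_A}\Big(1-\frac{x^2}{2R_A^2}\Big).
$$

The vertex average is $5\pi S/(8R_A)$, which is a fraction $15\pi/64\approx0.74$ of the maximum $SG$.

Equation (9) also fixes the sign of the flow effect. If $g$ is radially symmetric and non-increasing, then so is $\int_{B(\mathbf y,\tau)}g$ as a function of $\mathbf y$. An isentropic outward flow lowers the entropy in every centred disc, and hence lowers the middle term of (9). It can therefore only reduce the mean line integrals with $a\le2$. This proves in general the sign found for one hydrodynamical solution in [9].

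## 4. Radiative energy loss at any opacity

For radiative energy loss, a linear estimate such as (4) needs justification. The gluon spectrum is a non-linear functional of the density, and with a Coulomb tail the mean loss diverges in the soft-gluon approximation. The spectrum is known in closed form in the harmonic approximation [15]. It can be resummed numerically for realistic kernels [16], and for Yukawa scattering it has recently been written as an average of logarithms of determinants [17]. We need an inequality for $\Phi$ which holds for any kernel and any density profile.

Let $C(q,t)\,d^2q\ge0$ be the isotropic rate of transverse kicks to a gluon along a given path, and set

$$
v(r,t)=\int d^2q\,C(q,t)\,(1-\cos\mathbf q\cdot\mathbf r),\qquad \hat q(t)=\int d^2q\,q^2\,C(q,t).
$$

We assume that $C=0$ after some time $t_f$ and that $\int dt\,d^2q\,(1+q)\,C<\infty$. This allows a $q^{-4}$ tail. The soft BDMPS-Z spectrum [1,2], integrated over all transverse momenta, is $\omega\,dI/d\omega={\rm Re}\,F(\omega)$ with

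$$
F(\omega)=\frac{2\alpha_sC_R}{\omega^2}\int_{0<t_1<t_2}\!dt_1dt_2\;\nabla_r\cdot\nabla_{r'}\,[\mathcal K-\mathcal K_0](\mathbf r,t_2;\mathbf r',t_1)\Big|_{r=r'=0}.\tag{14}
$$

Here $\mathcal K$ is the propagator of $\partial_t\psi=(i/2\omega)\nabla^2\psi-v\psi$, and $\mathcal K_0$ is its value at $v=0$. Independent emission [18] gives

$$
\Phi(\nu)=\int_0^\infty\frac{d\omega}\omega\,(1-e^{-\nu\omega})\,{\rm Re}\,F(\omega).\tag{15}
$$

The use of (15) in (5) presupposes ${\rm Re}\,F\ge0$, as any Poisson treatment does. For Yukawa kernels this follows from the determinant formula of [17]. The results (16)–(22) do not use this positivity.

We first continue $F$ to complex $\omega$. Insert $\mathcal K-\mathcal K_0=-\int dt\,\mathcal K_0\,v\,\mathcal K$ in (14) and use

$$
\int_0^tdt_1\,\nabla_{r'}\mathcal K_0(\mathbf r,t;\mathbf r',t_1)\Big|_{r'=0}=\frac{\omega}{i\pi}\,\boldsymbol\psi_0(\mathbf r,t),\qquad \boldsymbol\psi_0=\frac{\mathbf r}{r^2}\,e^{i\omega r^2/2t}.
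$$

The $t_2$ integral is the $t\to\infty$ limit of the same expression. Thus

$$
F=\frac{2\alpha_sC_R}{\pi^2}\int dt\,d^2r\;v\,\frac{\mathbf r}{r^2}\cdot\boldsymbol\psi,\qquad
\boldsymbol\psi(t)=\boldsymbol\psi_0(t)-\int_0^tdt'\,\mathcal K_0(t,t')\,v(t')\,\boldsymbol\psi(t').\tag{16}
$$

Iterating the second equation generates the opacity series. For ${\rm Im}\,\omega\ge0$ and $\omega\neq0$, its ingredients obey the following estimates in momentum space.

- The transform of $\boldsymbol\psi_0$ is $-2\pi i\,(\mathbf p/p^2)(1-e^{-ip^2t/2\omega})$. Its modulus is at most $2\pi\min(2/p,\,pt/2|\omega|)\le2\pi\sqrt{t_f/|\omega|}$.
- The propagator $\mathcal K_0$ multiplies by a factor of modulus at most 1.
- Multiplication by $v$ increases the supremum norm by at most a factor $2\int d^2q\,C$.
- The transform of $v\,\mathbf r/r^2$ is $-2\pi i\,(\mathbf p/p^2)\int_{q>p}d^2q\,C$. It is integrable, with $L^1$ norm $4\pi^2\int d^2q\,q\,C$.

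The term of order $N+1$ in $F$ is therefore bounded by ${\rm const}\cdot|\omega|^{-1/2}(2\chi)^N/N!$, where $\chi=\int dt\,d^2q\,C$ is the opacity. Consequently $F$ and each of its terms are analytic in the upper half plane, continuous up to the real axis away from 0, and $O(|\omega|^{-1/2})$. They are real on the imaginary axis, so their real parts are even on the real axis. Cauchy's theorem applied to $F(\omega)/(\omega^2+\Omega^2)$ gives

$$
F(i\Omega)=\frac2\pi\int_0^\infty d\omega\,\frac{\Omega\;{\rm Re}\,F(\omega)}{\omega^2+\Omega^2}.\tag{17}
$$

The weight in (15) is a positive superposition of these Lorentzians:

$$
\frac{1-e^{-\nu\omega}}{\omega}=\frac2\pi\int_0^\infty d\Omega\,\frac{1-\cos\nu\Omega}{\omega^2+\Omega^2}.
$$

The bound on $|F|$ justifies exchanging the integrals, and we arrive at

$$
\Phi(\nu)=\int_0^\infty\frac{d\Omega}\Omega\,(1-\cos\nu\Omega)\,F(i\Omega).\tag{18}
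$$

At $\omega=i\Omega$, the propagator describes diffusion with absorption. By rotational symmetry, $\nabla_{r'}\mathcal K|_{r'=0}=\mathbf r\,u(r,t_2)$. Since $\nabla^2(\mathbf r\,u)=\mathbf r\,(u''+3u'/r)$, the function $u$ solves the radial diffusion equation in four dimensions with the same absorption $v$. For $v=0$ it equals $(\Omega^2/2\pi\delta^2)\,e^{-\Omega r^2/2\delta}$ with $\delta=t_2-t_1$, which is $2\pi$ times the four-dimensional heat kernel. The remaining derivative in (14) gives $2u(0,t_2)$. The Feynman-Kac formula then yields

$$
F(i\Omega)=\frac{2\alpha_sC_R}\pi\int_{0<t_1<t_2}\frac{dt_1dt_2}{(t_2-t_1)^2}\;\mathbb E\big[1-e^{-A}\big],\qquad A=\int_{t_1}^{t_2}dt\,v(|X_t|,t).\tag{19}
$$

Here $X_t$ is a four-dimensional Brownian bridge from 0 at $t_1$ to 0 at $t_2$, with diffusion constant $1/2\Omega$.

All weights in (18) and (19) are non-negative, and $A\ge0$ is linear in $C$. Thus $\Phi$ inherits the properties of $1-e^{-A}$, and in particular **$\Phi$ is an increasing and concave functional of the scattering rate**. Moreover, the Taylor polynomials of $1-e^{-A}$ lie alternately above and below it for all $A\ge0$. If $\Phi_N$ denotes the opacity series summed through order $N$, then

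$$
\Phi_{2k}(\nu)\;\le\;\Phi(\nu)\;\le\;\Phi_{2k-1}(\nu),\qquad k=1,2,\dots\tag{20}
$$

at any opacity and for any time dependence. The first order quenching factor is therefore always a lower bound on the resummed one.

To evaluate $\Phi_1$, we put $\boldsymbol\psi=\boldsymbol\psi_0$ in (16). Differentiation with respect to $q$ verifies that

$$
\int_0^\infty\frac{dr}r\,[1-J_0(qr)]\,e^{-\Omega r^2/2t}=\frac12\,{\rm Ein}\Big(\frac{q^2t}{2\Omega}\Big),\qquad {\rm Ein}(x)=\int_0^xdy\,\frac{1-e^{-y}}y .
$$

Inserting this in (18), we find

$$
\Phi(\nu)\le\Phi_1(\nu)=\frac{\alpha_sC_R\,\nu}2\int dt\;t\,\hat q_\nu(t),\tag{21}
$$

$$
\hat q_\nu(t)=\int d^2q\,q^2\,C\;h\Big(\frac{\nu q^2t}2\Big),\qquad h(x)=\frac2{\pi x}\int_0^\infty\frac{dy}y\,(1-\cos y)\,{\rm Ein}\Big(\frac xy\Big).\tag{22}
$$

The ratio ${\rm Ein}(x)/x$ decreases from 1, so $h$ decreases from $h(0)=1$ and $\hat q_\nu\le\hat q$. Also, ${\rm Ein}(x)\le2\sqrt x$ gives $h=O(x^{-1/2})$, so $\hat q_\nu$ is finite for a Coulomb tail. With $\hat q$ in place of $\hat q_\nu$, the right side of (21) is $\nu$ times the familiar mean loss of the harmonic approximation [19].

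The bound (21) is linear in the medium and has the weight $a=1$. We now let $\kappa$ be any constant for which

$$
\hat q_\nu(\tau)\le\kappa\,\rho(\tau)\tag{23}
$$

on all paths. In a fluid, it suffices that $\hat q/s\le\kappa$ in the local rest frame. Inserting (21), (23) and (11) in (5) proves (1). Using (13) instead of (11) proves the same bound for $R_{AA}(\phi)$, averaged over $\phi$ and $\phi+\pi$, with $G_\phi$ in place of $G$. At a given mean of the in-plane and out-of-plane values, the out-of-plane bound limits the spread which any medium can produce.

A Coulomb logarithm can be retained in the angle-averaged bound by allowing a non-increasing $\kappa_\nu(\tau)$ in (23). By (10), $\kappa G$ is then replaced by $\int\kappa_\nu(\tau)\,dQ/\tau$, placed under the bar in (1).

## 5. Fluctuating initial conditions

Two competing effects of fluctuations were identified in [3]. The non-linear response to density weakens the suppression, while the correlation of vertices with hotspots strengthens it. Both can now be constrained without simulating events.

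Since $\Phi$ is concave in $C$, the quenching factor $e^{-\Phi}$ is convex. For a power-law spectrum, $R_{AA}$ is convex as well, because $(1+\Delta E/E)^{-n}$ is a positive superposition of exponentials in $\Delta E$. Fluctuations which are independent of the vertex distribution can therefore never lower $R_{AA}$ below its value for the event-averaged scattering rate. This holds at all orders in opacity and for fluctuations of any size.

The correlation is covered by section 3, where no independence between $\Sigma$ and $g$ was assumed. Equation (1) holds in each event. By Jensen's inequality, it holds for a centrality class with $SG$ replaced by its average weighted with the number of binary collisions. The angle $\phi$ may be measured from each event's own event plane.

Hotspots enter the bound only through the lumpiness of $g$. Suppose that the vertex density is at most $1/\pi R_0^2$ when averaged over any disc of radius at least $\ell<R_0$, and at most $\lambda\ge1$ times this value locally. Then $Q\le\lambda\tau^2/R_0^2$ for $\tau<\ell$ and $Q\le\min(\tau^2/R_0^2,1)$ beyond, so that

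$$
G\le\frac2{R_0}\Big[1+\frac{(\lambda-1)\,\ell}{2R_0}\Big].\tag{24}
$$

For $\lambda=2$, $R_0=4.3$ fm and the scale $\ell=0.8$ fm favoured in [3], the correction is 9%. The $L^3$ bound in (11) is not affected at all.

## 6. $P_T$ dependence of $R_{AA}$ from RHIC to LHC

The bound (1) becomes exact for the extremal medium at large $P_T$. To see this, take a medium without transverse flow, and let $C=\rho\,c(q)$ for $\tau_0<\tau<t_f$, with $\int d^2q\,q^2c=\kappa$. In (18) and (19), substitute $\Omega=y/\nu$ and $X_t=\sqrt{\nu/y}\,\tilde X_t$, where $\tilde X_t$ is a standard bridge. We have $v\le\hat q r^2/4$, with equality to leading order at small $r$. Hence $(1-e^{-A})/\nu$ and $A/\nu$ are both bounded by $\int dt\,\hat q\,|\tilde X_t|^2/4y$, and both tend to it as $\nu\to0$.

By dominated convergence, $\Phi/\nu$ and $\Phi_1/\nu$ have the same limit. The mean loss is thus exactly $\frac12\alpha_sC_R\int dt\,t\,\hat q$. For spectra with a common power $n$, it follows that

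$$
\lim_{P_T\to\infty}P_T\ln\frac1{R_{AA}}=\frac{\alpha_s\kappa}{2}\;\overline{C_Rnz}\;\Big\langle\int_{\tau_0}^{t_f}d\tau\,\tau\rho\Big\rangle .\tag{25}
$$

By section 3, the last factor can be brought arbitrarily close to $SG/2\pi$. The coefficient in (1) therefore cannot be reduced.

There is no corresponding upper bound on $R_{AA}$ below 1. If the entropy is concentrated to a point at fixed $P_T$, the fraction of paths which meet it vanishes and $R_{AA}\to1$. Any upper limit on the interaction strength must use more information about the medium than (2).

Changing $\sqrt s$ or the nucleus requires no extrapolation of a hydrodynamical model, since $S$ follows from the measured multiplicity. Each measurement gives

$$
\alpha_s\kappa\;\ge\;\frac{2\pi R_0\,P_T\ln(1/R_{AA})}{S\;\overline{C_Rnz}} .\tag{26}
$$

Table 1 evaluates this for central collisions. We use $S=7.8\,dN_{ch}/d\eta$ [20] with the multiplicities of [21]. The radius $R_0$ follows from the optical Glauber estimate $g\le T_A(0)^2/T_{AA}$, with central thickness $T_A(0)=2.16$ fm$^{-2}$ for Au and $2.12$ fm$^{-2}$ for Pb. We set $\overline{C_Rz}=1.5$, the gluon value used in [6], which exceeds any value a quark can have.

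**Table 1.** Equation (26) for 0–5% central collisions. The values of $n$ and $\overline{C_Rz}$ are representative inputs. Nuclear parton distributions and vertex fluctuations are neglected.

| System | $P_T$ (GeV) | $R_{AA}$ | $n$ | $S$ | $T_{AA}$ (mb$^{-1}$) | $R_0$ (fm) | minimal $\alpha_s\kappa$ |
|---|---|---|---|---|---|---|---|
| Au-Au, 200 AGeV | 10 | 0.2 [22] | 8 | 5400 | 25.4 | 4.2 | 0.033 |
| Pb-Pb, 2.76 ATeV | 60 | 0.55 [23] | 6.5 | 12500 | 26.3 | 4.3 | 0.040 |

The LHC entry has uncertainties of about 10% from $S$ and 12% from $R_{AA}$. It uses the lower edge of the plateau reported in [23], which is the conservative choice. For $\alpha_s=0.3$ it requires $\kappa\gtrsim0.13$. If $\hat q/s$ is constant, this corresponds to a quark coefficient $\hat q/T^3\gtrsim1$ at $T=340$ MeV, where $s/T^3\approx16$ [20].

For comparison, the Bayesian analysis [5] finds $2<\hat q/T^3<4$, using a specific hydrodynamical background and a different energy loss formalism. Dropping the medium model thus leaves a lower limit within about a factor of two of the lower end of that range. The same test applies to O-O collisions [24], where the evolution is less well known. A suppression stronger than (1) allows could not be accommodated by any change of medium model within (2).

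## 7. Conclusions

The ambiguity between medium evolution and parton-medium interaction is limited by the second law. We have found the exact maximum of the mean $L^2$ and $L^3$ line integrals over all causal boost-invariant evolutions of given final entropy, for the usual symmetric vertex profiles. We have also shown that the opacity series brackets the BDMPS-Z quenching exponent. The resulting bound (1) excludes an insufficient interaction strength for all such media at once, which no finite comparison of backgrounds can do.

The bounds are one-sided and do not by themselves select a pathlength exponent. They apply to leading parton energy loss and do not cover full in-medium showers. Kinematic cuts preserve (1) if they reduce the emission spectrum and leave it non-negative. Elastic loss, or an early stage which violates (23), requires an additional term in the exponent.
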